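\documentclass{iopart}
\usepackage{iopams}
\usepackage{cite}
\begin{document}

\title[Stability limit and critical mass of boson stars]{Semirelativistic stability of $N$-boson systems with $1/r_{ij}$ attraction: the limit to within twenty particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ identical bosons of mass $m$ with relativistic kinetic energies and Newtonian pair potentials $-\kappa/r_{ij}$, $\kappa=Gm^2$. We prove that, for all $N$ and $\kappa$, the ground-state energy per particle lies between the Hartree energies at the couplings $(N+42)\kappa$ and $(N-1)\kappa$. The system is stable if $(N+18)\kappa\le\omega$ and collapses if $(N-1)\kappa\ge\omega$, where $\omega$ is the critical Hartree coupling. The relative error $O(N^{-1/3})$ of Lieb and Yau is thereby reduced to $O(N^{-1})$, which is the optimal order. The critical mass is fixed by Hartree theory to within $44$ particle masses. Analytic estimates give $2.624<\omega<2.693$ and $GmM_{\rm c}>1.371-43\kappa$, to be compared with the bound $1.08866$ of Hall and Lucha.
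\end{abstract}

\maketitle

\section{Introduction}

A relativistic particle can withstand only a limited Coulomb attraction. In units with $\hbar=c=1$, the operator $\sqrt{p^2+m^2}-v/r$ is bounded below precisely when $v\le2/\pi$ \cite{Herbst}. In a cloud of gravitating bosons every particle is attracted by all the others, and the limit on the coupling becomes a limit on the number of particles. Our aim is to locate this limit, and the largest mass of the cloud, with an error that does not grow with the size of the system.

The Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\sqrt{p_i^2+m^2}-\sum_{i<j}\frac{\kappa}{r_{ij}},\qquad\kappa=Gm^2,
\end{equation}
with $r_{ij}=|x_i-x_j|$ and $x_i\in\mathbb{R}^3$. Let $E(N)$ be the infimum of $\langle\Psi,H\Psi\rangle$ over normalized symmetric functions of finite kinetic energy. The system is \emph{stable} if $E(N)>-\infty$. The massless Hamiltonian $H_0$ satisfies $0\le H-H_0\le Nm$, so by scaling stability is equivalent to $H_0\ge0$. We write $\kappa_N$ for the largest stable coupling at given $N\ge2$, and $N_{\rm c}$ for the largest stable particle number at given $\kappa$. The critical mass is $M_{\rm c}=\sup_NE(N)$, as in Refs.~\cite{MR,HL}.

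Upper bounds on these quantities come from product states. Put $\varepsilon(p)=\sqrt{p^2+m^2}$, $\tau(p)=\varepsilon(p)-m$, and
\[
T[u]=\langle u,\tau(p)u\rangle,\quad T_0[u]=\langle u,|p|u\rangle,\quad
D[\sigma]=\int\!\!\!\int\frac{\sigma(x)\sigma(y)}{|x-y|}\,\rmd x\,\rmd y .
\]
The Hartree energy per particle is
\begin{equation}
{\cal E}(g)=\inf_{\|u\|_2=1}\Big\{m+T[u]-\frac g2D[|u|^2]\Big\},
\label{Hartree}
\end{equation}
and it defines two pure numbers,
\begin{equation}
\omega=\inf_{\|u\|_2=1}\frac{2T_0[u]}{D[|u|^2]},\qquad
\mu=\sup_{g>0}\frac{g\,{\cal E}(g)}{m}.
\label{omegamu}
\end{equation}
The function ${\cal E}$ is nonincreasing. It lies in $[0,m]$ for $0\le g\le\omega$ and equals $-\infty$ for $g>\omega$. The trial state $u(x_1)\cdots u(x_N)$ gives $E(N)\le N{\cal E}((N-1)\kappa)$, and hence
\begin{equation}
M_{\rm c}\le\frac{\mu}{Gm}+m.
\label{Mup}
\end{equation}

Two explicit trial functions will be needed. Our Fourier convention is $\hat f(p)=\int\rme^{-\rmi p\cdot x}f(x)\,\rmd x$. The normalized function $u_0=(\sqrt8/\pi)(1+r^2)^{-2}$ has transform proportional to $\rme^{-|p|}$, and $u_0^2$ has transform $(1+|p|+p^2/3)\rme^{-|p|}$. Thus $T_0[u_0]=3/2$ and $D[u_0^2]=7/(2\pi)$, so that
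\begin{equation}
\omega\le6\pi/7<2.693.
\label{omegaup}
\end{equation}
For the normalized Gaussian $u\propto\exp(-\alpha^2r^2/2)$ we have $T[u]\le3\alpha^2/(4m)$ and $D[u^2]=\alpha\sqrt{2/\pi}$. Optimizing $\alpha$ gives
\begin{equation}
{\cal E}(g)\le m-\frac{mg^2}{6\pi}.
\label{Gauss}
\end{equation}
The difficult direction is the lower bound, which must hold for arbitrarily correlated states.

\section{Reduction: conditional one-body problems}

Permutation symmetry expresses the energy through the state of a single pair. The classical lower bounds of Post and Hall \cite{Post,HallPost} minimize over that pair after passing to Jacobi coordinates. Much of the information carried by the other particles is then lost, and for gravity the relative error does not vanish as $N\to\infty$. L\'evy-Leblond \cite{LL} instead divided the particles into two groups, one of which supplies a static field for the other. Lieb and Yau \cite{LY} developed this device into a proof that Hartree theory is asymptotically exact. The division, together with the treatment of the singularity of $1/r$, costs a fractional power of $N$.

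A different reduction arose in optimization and quantum information theory \cite{BRS,BH}. One conditions on $k$ of the variables. If two of the remaining variables are still strongly correlated, then conditioning on one more increases some bounded quantity appreciably, and this cannot happen for every $k$. Rougerie \cite{Rougerie} applied the resulting de Finetti theorem to bosonic ground states. In its usual form the argument involves a finite-dimensional cutoff and an error proportional to $N^{-1/2}$.

We borrow the idea of conditioning, but measure its progress by the kinetic and gravitational energies of the conditional density. The kinetic energy increases under conditioning, by the convexity behind the Hoffmann-Ostenhof inequality \cite{HO,Conlon}. Whatever part of that increase is still to come is available to pay for correlations. This is what produces the order $1/N$.

The new ingredient is a two-body inequality that bounds the correlation energy by the increments of these two energies. Its proof uses the ground-state representation for nonlocal operators \cite{FLSei}. It also writes the potential as the kinetic operator applied to a less singular function, in the spirit of the commutator method of Lieb and Yamazaki \cite{LYam}.

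\section{Bounds for semirelativistic gravitating bosons}

Lieb and Thirring \cite{LT} showed that $N_{\rm c}$ is of order $1/\kappa$. Martin and Roy \cite{MR} found stability for $(N-1)\kappa<4/\pi$, and $GmM_{\rm c}>0.7698$. Raynal \emph{et al.} \cite{Raynal} raised the latter figure to $0.8468$. Hall and Lucha \cite{HL,HL2} obtained the stability condition $N(N-1)\kappa^2<2$ and the bound $GmM_{\rm c}>1.08866$. Their numerically optimized product trial function gives, in our notation, $\mu<1.438$.

For large $N$, the sharpest result known to us is that of Lieb and Yau \cite{LY}. They proved that $E(N)/N\to{\cal E}(g)$ when $N\kappa=g<\omega$, that $4/\pi<\omega<2.7$, and that
\begin{equation}
\omega(1-c_1N^{-1/3})\le N\kappa_N\le\omega(1+c_2N^{-1})
\label{LY}
\end{equation}
for some constants $c_1,c_2$; see Ref.~\cite{MS} for this formulation. This leaves an uncertainty of order $\kappa^{-2/3}$ in $N_{\rm c}$. Lewin, Nam and Rougerie \cite{LNR} gave another proof of the limit. Nguyen's analysis of collapse \cite{Nguyen} uses the Lieb--Yau estimate and requires $\omega-(N-1)\kappa\gg N^{-1/3}$.

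Brooks and Seiringer \cite{BS} identified the $O(1)$ correction to the energy as $N\to\infty$, for fixed and sufficiently small $(N-1)\kappa<4/\pi$. Their theorem needs uniqueness and nondegeneracy of the Hartree minimizer, and it does not reach the stability limit. Uniqueness and nondegeneracy at the critical coupling are established in the recent preprint \cite{CGWY}. We shall need neither property.

Our main result is that, \emph{for all $N\ge2$, $\kappa>0$ and $m>0$,}
\begin{equation}
N{\cal E}\big((N+42)\kappa\big)\le E(N)\le N{\cal E}\big((N-1)\kappa\big).
\label{main}
\end{equation}
In other words, all correlations together bind no more strongly than a mean field with $43$ additional particles. \emph{There is also a constant $c>0$ such that, for all $N\ge2$,}
\begin{equation}
\frac{\omega}{N+18}\le\kappa_N\le\frac{\omega}{N-1+c}.
\label{crit}
\end{equation}
This closes the gap between the exponents in (\ref{LY}). It shows that the relative error of the Hartree value $\omega/(N-1)$ is exactly of order $1/N$. Finally, the constants obey
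\begin{equation}
\omega\ge\frac{9\pi}{5\cdot10^{1/3}}>2.624,\qquad
\mu\ge\frac{7^{7/2}(2\pi^2)^{1/3}}{32\cdot5^{5/2}}>1.371.
\label{numbers}
\end{equation}
Section~4 proves the lower bounds in (\ref{main}) and (\ref{crit}). Section~5 proves the remaining statements and draws the consequences.

\section{Lower bound for the $N$-boson energy}

\subsection{A decomposition of the Newtonian potential}

Let $m>0$. The kinetic energy has the representation \cite[Theorem 7.12]{LiebLoss}
\begin{equation}
T[f]=\int\Gamma[f](y)\,\rmd y,\quad
\Gamma[f](y)=\int\nu(z)\,|f(y+z)-f(y)|^2\,\rmd z,
\label{jump}
\end{equation}
where
\[
\nu(z)=\frac{m^2K_2(m|z|)}{4\pi^2|z|^2}\le\frac1{2\pi^2|z|^4}.
\]
Equivalently, $\tau(p)=\int\nu(z)|\rme^{\rmi p\cdot z}-1|^2\rmd z$. The standard moments of the Bessel function $K_2$ give
\begin{equation}
\int|z|^2\nu(z)\,\rmd z=\frac3{2m},\qquad\int|z|^3\nu(z)\,\rmd z=\frac8{\pi m^2}.
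\label{moments}
\end{equation}
For real $\sigma$ we have $D[\sigma]=(2\pi)^{-3}\int4\pi p^{-2}|\hat\sigma|^2\rmd p\ge0$. By the Schwarz inequality, any function $q\ge0$ satisfies
\begin{equation}
\left(\int\frac{4\pi}{p^2}\,q(|p|)\,|\hat\sigma(p)|\,\frac{\rmd p}{(2\pi)^3}\right)^2
\le D[\sigma]\,\frac2\pi\int_0^\infty q(s)^2\,\rmd s.
\label{CS}
\end{equation}

We introduce the radial functions
\[
f_s(r)=\frac{1-\rme^{-sr}}{s^2r},\qquad\hat f_s(p)=\frac{4\pi}{p^2(p^2+s^2)}.
\]
Since $-f_s'(r)=\int_0^1\theta\,\rme^{-sr\theta}\rmd\theta$, we have $|f_s'|\le1/2$ and $\int_0^\infty|f_s'(r)|\,\rmd s=1/r$. For a parameter $0<\lambda\le\infty$ define
\[
h_0=\frac2\pi\int_m^\infty\sqrt{1-m^2/s^2}\,f_s\,\rmd s,\qquad h_1=2mf_\lambda,\qquad h=h_0+h_1,
\]
with $h_1=0$ if $\lambda=\infty$. Then $0\le h_0\le2/(\pi mr)$, $|h_0'|\le2/(\pi r)$ and $|h_1'|\le m$. The substitution $s^2=v^2+m^2$ gives $\hat h_0=4\pi/[p^2(\varepsilon+m)]$. Using $\tau=p^2/(\varepsilon+m)$, we obtain
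\begin{equation}
\frac1r=\tau(p)h+w,\qquad
\hat w(p)=\frac{4\pi}{p^2}\,\frac{2m}{\varepsilon+m}\,\frac{\lambda^2}{p^2+\lambda^2}.
\label{split}
\end{equation}
The last factor is $1$ if $\lambda=\infty$.

For every real Schwartz function $\sigma$ and all $x\ne0$, the following estimates hold:
\begin{eqnarray}
\Gamma[h_0](x)\le\frac2{\pi|x|},\qquad
\Gamma[h_1](x)\le\frac m2+\frac9{16\pi|x|},\label{G1}\\
\sup\Gamma[h_0*\sigma]\le\frac{32}{9\pi}D[\sigma],\qquad
\sup\Gamma[h_1*\sigma]\le\frac m\lambda D[\sigma],\label{G2}\\
\sup|w*\sigma|^2\le R\,D[\sigma],\qquad R=\min\Big\{\frac\lambda2,\frac{16m}{3\pi}\Big\}.\label{G3}
\end{eqnarray}

\emph{Proof of (\ref{G1}).} We have $|h_0(y)-h_0(x)|\le(2/\pi)|\ln(|y|/|x|)|$. For $|x|=1$, the integral of $|y-x|^{-4}$ over the directions of $y$ is $4\pi/(|y|^2-1)^2$. By scaling, therefore,
\[
\Gamma[h_0](x)\le\frac8{\pi^3|x|}\int_0^\infty\frac{r^2\ln^2r}{(r^2-1)^2}\,\rmd r
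=\frac8{\pi^3|x|}\int_0^\infty\frac{\theta\,\rmd\theta}{\sinh\theta}=\frac2{\pi|x|}.
\]
Next, $|h_1(x+z)-h_1(x)|\le m\,\big||x+z|-|x|\big|$. With $r=|x|$ and $s=|z|$, the mean of $(|x+z|-|x|)^2$ over the directions of $z$ is
\[
\frac{s^2}3+\frac{2\max\{s-r,0\}^3}{3s}\le\frac{s^2}3+\frac{9s^3}{128r},
\]
because $r(s-r)^3\le27s^4/256$. Now apply (\ref{moments}).

\emph{Proof of (\ref{G2}).} We use Rellich's inequality \cite{Rellich} in three dimensions,
\[
\int\frac{|f(z)|^2}{|z|^4}\,\rmd z\le\frac{16}9\int|\Delta f|^2\,\rmd z,\qquad f\in C_0^\infty(\mathbb{R}^3\setminus\{0\}).
\]
It follows by a Mellin transform from $|(\frac12+\rmi\xi)(\frac32+\rmi\xi)-\ell(\ell+1)|\ge\frac34$, valid for real $\xi$ and $\ell=0,1,\dots$.

Put $U=h_0*\sigma$ and $f(z)=U(y+z)-U(y)$. This function is smooth and bounded, it vanishes at $z=0$, and its gradient is $O(1/|z|)$ at infinity. Cutting it off at $|z|\sim\delta$ and $|z|\sim1/\delta$ introduces derivative terms of squared $L^2$ norm $O(\delta)$, so Rellich's inequality applies to it. Moreover $\|\Delta U\|_2^2\le4\pi D[\sigma]$, since $\varepsilon+m\ge|p|$. Hence
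\[
\Gamma[U](y)\le\frac1{2\pi^2}\cdot\frac{16}9\cdot4\pi D[\sigma]=\frac{32}{9\pi}D[\sigma].
\]
For $h_1$, Minkowski's inequality in $L^2(\nu)$ gives
\[
\Gamma[h_1*\sigma](y)^{1/2}\le(2\pi)^{-3}\int\hat h_1\,|\hat\sigma|\,\sqrt\tau\,\rmd p.
\]
As $\tau\le p^2/(2m)$, we may use (\ref{CS}) with $q(s)=\sqrt{2m}\,s/(s^2+\lambda^2)$. For this function $(2/\pi)\int q^2=m/\lambda$.

\emph{Proof of (\ref{G3}).} Apply (\ref{CS}) with either of the last two factors of $\hat w$ replaced by its upper bound $1$. The required integrals are
\[
\int_0^\infty\frac{\lambda^4\,\rmd s}{(s^2+\lambda^2)^2}=\frac{\pi\lambda}4,\qquad
\int_0^\infty\frac{4m^2\,\rmd s}{(\sqrt{s^2+m^2}+m)^2}=\frac{8m}3.
\]

\subsection{A two-body correlation inequality}

Call a probability density \emph{regular} if it is a positive multiple of $\exp(-2\sum_i x_i^2)$ plus a nonnegative smooth function of compact support. Marginals and conditional densities of a regular density are regular. The conditional densities depend smoothly on the conditioning variables, and do not depend on them at all outside a compact set. All energies below are therefore finite.

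Let $P(x,y)$ be a regular symmetric density with marginal $\rho$. Write
\[
\rho_y(x)=P(x,y)/\rho(y),\quad\sigma_y=\rho_y-\rho,\quad\phi=\sqrt\rho,\quad u_y=\sqrt{\rho_y}.
\]
Let $W=\int\!\!\int P(x,y)|x-y|^{-1}\rmd x\,\rmd y$. The energies before and after conditioning are
\[
\fl t=T[\phi],\quad d=D[\rho],\qquad
t_+=\int\rho(y)T[u_y]\,\rmd y,\quad d_+=\int\rho(y)D[\rho_y]\,\rmd y.
\]
We shall show that $t_+\ge t$, $d_+\ge d$, and
\begin{equation}
W-d\le a(W)\sqrt{t_+-t}+b(t)\sqrt{d_+-d}.
\label{two}
\end{equation}
Here $a,b$ may be either of the pairs
\begin{eqnarray}
\fl a(W)=\sqrt{\frac{8W}\pi},\qquad b(t)=\sqrt{\frac{128t}{9\pi}}+\sqrt{\frac{16m}{3\pi}},\label{pair1}\\
\fl a(W)=\sqrt{\frac{8W}\pi}+\sqrt{2m+\frac{9W}{4\pi}},\qquad
b(t)=\sqrt{\frac{128t}{9\pi}}+2(2mt)^{1/4}.\label{pair2}
\end{eqnarray}

Abbreviate $\rmd\Lambda=\nu(y-y')\,\rmd y\,\rmd y'$. Inside integrals against $\rmd\Lambda$, let $\rho,\phi$ denote the values at $y$, and $\rho',\phi'$ those at $y'$. By the symmetry of $P$,
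\[
t_+=\int T\big[\sqrt{P(x,\cdot)}\,\big]\,\rmd x=\int\|\phi u_y-\phi'u_{y'}\|_2^2\,\rmd\Lambda.
\]
Since $\|u_y\|_2=1$ and $\int\rho(y)\sigma_y\,\rmd y=0$, it follows that
\begin{equation}
\fl t_+-t=\int\phi\phi'\,\|u_y-u_{y'}\|_2^2\,\rmd\Lambda\ge0,\qquad
d_+-d=\int\rho(y)D[\sigma_y]\,\rmd y\ge0.
\label{incr}
\end{equation}

Put $L=h(x-y)-h(x-y')$. We have $W-d=\int\!\!\int\rho(y)\sigma_y(x)|x-y|^{-1}\rmd x\,\rmd y$. Inserting (\ref{split}) and using the bilinear form of (\ref{jump}) in the variable $y$, we find
\begin{equation}
\fl W-d=\int\!\!\!\int L\,\big[\rho\,\sigma_y(x)-\rho'\sigma_{y'}(x)\big]\,\rmd x\,\rmd\Lambda
+\int\rho(y)(w*\sigma_y)(y)\,\rmd y.
\label{cov}
\end{equation}
The first integral converges absolutely, because $\int\tau\hat h^2\rmd p<\infty$ and $\rho(y)\sigma_y(x)$ is a Schwartz function of $(x,y)$. By (\ref{G3}) and (\ref{incr}), the second is at most $\sqrt{R(d_+-d)}$.

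Let $\beta=2\rho\rho'/(\rho+\rho')$ be the harmonic mean. It satisfies
\begin{eqnarray}
\frac12\left(\frac{\beta^2}\rho+\frac{\beta^2}{\rho'}\right)=\beta\le\phi\phi',\label{hm1}\\
\frac12\left(\frac{(\rho-\beta)^2}\rho+\frac{(\rho'-\beta)^2}{\rho'}\right)
=\frac{(\rho-\rho')^2}{2(\rho+\rho')}\le(\phi-\phi')^2.\label{hm2}
\end{eqnarray}
We split the square bracket in (\ref{cov}) as
\[
\beta(u_y-u_{y'})(u_y+u_{y'})+(\rho-\beta)\sigma_y-(\rho'-\beta)\sigma_{y'}.
\]
By symmetry under $y\leftrightarrow y'$, the first integral in (\ref{cov}) equals $I_1+I_2$, where
\begin{eqnarray*}
I_1=2\int\!\!\!\int\beta\,(u_y-u_{y'})(x)\,L\,u_y(x)\,\rmd x\,\rmd\Lambda,\\
I_2=2\int(\rho-\beta)\big[(h*\sigma_y)(y)-(h*\sigma_y)(y')\big]\,\rmd\Lambda.
\end{eqnarray*}
The Schwarz inequality gives
\begin{eqnarray*}
\fl I_1\le2\left(\int\frac{\beta^2}\rho\|u_y-u_{y'}\|_2^2\,\rmd\Lambda\right)^{1/2}
\left(\int\!\!\!\int P(x,y)\,\Gamma[h](x-y)\,\rmd x\,\rmd y\right)^{1/2},\\
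\fl I_2\le2\left(\int\frac{(\rho-\beta)^2}\rho\,\rmd\Lambda\right)^{1/2}
\left(\int\rho(y)\,\Gamma[h*\sigma_y](y)\,\rmd y\right)^{1/2}.
\end{eqnarray*}
Symmetrize the first factor in each line and use (\ref{hm1}) and (\ref{hm2}). These factors are then at most $\sqrt{t_+-t}$ and $\sqrt t$, respectively. In the second factors use the triangle inequality, (\ref{G1}) and (\ref{G2}). The result is
\begin{eqnarray*}
I_1\le2\sqrt{t_+-t}\,\left(\sqrt{\frac{2W}\pi}+\sqrt{\frac m2+\frac{9W}{16\pi}}\,\right),\\
I_2\le2\sqrt t\,\left(\sqrt{\frac{32}{9\pi}}+\sqrt{\frac m\lambda}\,\right)\sqrt{d_+-d}.
\end{eqnarray*}
The last term in each parenthesis is absent if $\lambda=\infty$. That choice proves (\ref{two}) with (\ref{pair1}). The choice $\lambda=2\sqrt{2mt}$ proves it with (\ref{pair2}).

Since $|\tau(p)-|p||\le m$, we may let $m\to0$ at fixed $P$. Thus (\ref{two}) with (\ref{pair1}) holds for $m=0$ as well.

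\subsection{Conditioning on successive particles}

By (\ref{jump}), replacing $\Psi$ by $|\Psi|$ does not raise the energy. By Herbst's inequality, the quadratic form of $H$ is continuous on the Sobolev space of order $1/2$. We may therefore cut off and mollify $|\Psi|$, and add a small multiple of $\exp(-\sum_i x_i^2)$. Hence it suffices to consider symmetric $\Psi>0$ for which $\Psi^2$ is regular. With $n=N-1$,
\[
\frac{\langle H\rangle}N=m+T-\frac{n\kappa}2W,\qquad T=\langle\tau(p_N)\rangle,\quad W=\langle1/r_{12}\rangle.
\]

Let $P_k$ be the $k$-particle marginal of $\Psi^2$, with $P_0=1$. For $X=(x_1,\dots,x_k)$ and $0\le k\le n$, set $\rho_X=P_{k+1}(X,\cdot)/P_k(X)$ and
\[
t_k=\int P_k(X)\,T[\sqrt{\rho_X}\,]\,\rmd X,\qquad d_k=\int P_k(X)\,D[\rho_X]\,\rmd X.
\]
Then $t_n=T$. Each $\sqrt{\rho_X}$ is a trial function in (\ref{Hartree}), so for every $g$ and $k$,
\begin{equation}
m+t_k-\frac g2d_k\ge{\cal E}(g).
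\label{Hk}
\end{equation}

For $k<n$, apply (\ref{two}) to the symmetric density $P_{k+2}(X,x,y)/P_k(X)$ and average with weight $P_k(X)$. The averages of $t,t_+,d,d_+$ are $t_k,t_{k+1},d_k,d_{k+1}$, so both sequences are nondecreasing. The average pair potential is $W$. The functions $a^2$ and $b^2$ are increasing and concave, since $(\sqrt{F_1}+\sqrt{F_2})^2$ is concave for nonnegative concave $F_1,F_2$. The Schwarz and Jensen inequalities, with $t_k\le T$, now give
\begin{equation}
W-d_k\le a(W)\sqrt{t_{k+1}-t_k}+b(T)\sqrt{d_{k+1}-d_k}.
\label{step}
\end{equation}

Fix $C>0$ with $g=(n+C)\kappa\le\omega$, and suppose that
\begin{equation}
m+T-\frac{n\kappa}2W<{\cal E}(g).
\label{contra}
\end{equation}
We shall deduce an upper bound on $C$. Define the nonincreasing sequences
\[
\delta_k=W-d_k,\qquad\eta_k=\frac{CW}{n+C}+\frac2g(T-t_k).
\]
Comparison of (\ref{Hk}) with (\ref{contra}) shows that, for $0\le k\le n$,
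\begin{equation}
\frac{CW}{n+C}\le\eta_k<\delta_k\le W.
\label{range}
\end{equation}
Divide (\ref{step}) by $\delta_k$. Using $\eta_k<\delta_k$, and $(s-s')/s^2\le1/s'-1/s$ for $s\ge s'>0$, we obtain
\[
1\le a(W)\sqrt{\frac g2}\left(\frac1{\eta_{k+1}}-\frac1{\eta_k}\right)^{1/2}
+b(T)\left(\frac1{\delta_{k+1}}-\frac1{\delta_k}\right)^{1/2}.
\]
Sum over $k=0,\dots,n-1$ and apply the Schwarz inequality. By (\ref{range}), each of the two telescoping sums is at most $(n+C)/(CW)-1/W=n/(CW)$. The particle number cancels, leaving
\begin{equation}
\sqrt C\le\frac{a(W)\sqrt{g/2}+b(T)}{\sqrt W}.
\label{key}
\end{equation}

Take first $m=0$ and $g=\omega$, so that ${\cal E}(g)=0$. Then (\ref{contra}) implies $T<gW/2$. Equations (\ref{key}), (\ref{pair1}) and (\ref{omegaup}) give
\[
C\le\left(2+\frac83\right)^2\frac\omega\pi\le\frac{56}3<19.
\]
So (\ref{contra}) is impossible for $C=19$. That is, $H_0\ge0$ at $\kappa=\omega/(N+18)$, which is the lower bound in (\ref{crit}).

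Now let $m>0$, and put $\xi=2T/(gW)$ and $\zeta=mg/(3\pi W)$. By (\ref{contra}) and (\ref{Gauss}), $\xi+\zeta<1$. For $1/2\le g\le2.7$ we use (\ref{pair1}) in (\ref{key}):
\[
\sqrt C\le\sqrt{\frac{4g}\pi}+\sqrt{\frac{64g\xi}{9\pi}}+\sqrt{\frac{16\zeta}g}
\le\sqrt{\frac{4g}\pi}+\sqrt{\frac{64g}{9\pi}+\frac{16}g}.
\]
The last expression is convex in $\sqrt g$. It is less than $6.555$ at $g=1/2$ and less than $5.33$ at $g=2.7$. For $g\le1/2$ we use (\ref{pair2}):
\begin{eqnarray*}
\fl\sqrt C\le\sqrt{\frac2\pi}+\sqrt{3\pi\Big(\zeta+\frac3{16\pi^2}\Big)}+\sqrt{\frac{32\xi}{9\pi}}+2(3\pi\xi\zeta)^{1/4}\\
\fl\phantom{\sqrt C}\le\sqrt{\frac2\pi}+\sqrt{\Big(3\pi+\frac{32}{9\pi}\Big)\Big(1+\frac3{16\pi^2}\Big)}+2\Big(\frac{3\pi}4\Big)^{1/4}
<0.798+3.280+2.478.
\end{eqnarray*}
In both cases $\sqrt C<6.556<\sqrt{43}$. Hence (\ref{contra}) is impossible for $C=43$. This proves (\ref{main}) for $(N+42)\kappa\le\omega$. For larger couplings the left-hand side of (\ref{main}) is $-\infty$.

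\section{Stability limit and critical mass of boson stars}

\subsection{The stability limit}

We first prove the upper bound in (\ref{crit}). The infimum defining $\omega$ is attained by a real normalized function $u$ \cite{LY,FJL}. Fix a real normalized $v\in C_0^\infty$ orthogonal to $u$, with $uv\not\equiv0$. Let $\Phi_0$ be the state with all particles in $u$. Let $\Phi_2$ be the normalized symmetric state with $N-2$ particles in $u$ and two in $v$. For $\kappa=\omega/(N-1+c)$ and $0<c\le1$,
\begin{eqnarray*}
\langle\Phi_0,H_0\Phi_0\rangle=\frac{Nc}{N-1+c}\,T_0[u]\le2c\,T_0[u],\\
\langle\Phi_0,H_0\Phi_2\rangle=-\kappa\sqrt{N(N-1)/2}\;D[uv]\le-\frac\omega2D[uv],\\
\langle\Phi_2,H_0\Phi_2\rangle\le\langle\Phi_0,H_0\Phi_0\rangle+2T_0[v]+(2N-3)\kappa D[u^2].
\end{eqnarray*}
In the last line we dropped the attractive terms involving $v$. As $(2N-3)\kappa\le2\omega$, the quadratic form of $H_0$ at $\Phi_0+\theta\Phi_2$, $\theta>0$, is at most
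\[
2c(1+\theta^2)T_0[u]-\theta\omega D[uv]+\theta^2\big(2T_0[v]+4T_0[u]\big).
\]
This is negative if first $\theta$ and then $c$ is chosen small, independently of $N$. The proof of (\ref{crit}) is complete.

It follows that
\begin{equation}
\frac{\omega}{Gm^2}-19<N_{\rm c}<\frac{\omega}{Gm^2}+1.
\label{Nc}
\end{equation}
Thus $N_{\rm c}$ is one of at most twenty consecutive integers determined by $\omega$, however weak gravity is. For particles with the mass of a helium nucleus, $N_{\rm c}$ itself is about $3\times10^{37}$.

There is also a closed-form energy bound. Insert $\varepsilon(p)\ge s|p|+m\sqrt{1-s^2}$ with $s=(N+18)\kappa/\omega\le1$ into $H$, and use (\ref{crit}). This gives
\begin{equation}
E(N)\ge Nm\sqrt{1-\big((N+18)\kappa/\omega\big)^2}.
\label{closed}
\end{equation}

To make these statements explicit we need a lower bound on $\omega$. The sharp Hardy--Littlewood--Sobolev inequality \cite{Lieb83} reads
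\begin{equation}
D[|u|^2]\le\frac43\Big(\frac{16}\pi\Big)^{1/3}\|u\|_{12/5}^4.
\label{HLS}
\end{equation}
Its familiar combination with the sharp Sobolev inequality yields $\omega\ge3\pi/4$. We do better by identifying the optimizer of
\begin{equation}
\int|u|^{5/2}\,\rmd x\le{\rm const}\cdot T_0[u]^{3/4}\,\|u\|_2.
\label{GN}
\end{equation}
Frank, Lenzmann and Silvestre \cite[Proposition 3.1, Definition 3.1, Theorem 4]{FLS} show that some optimizer is a nonnegative solution of $|p|Q+Q=Q^{3/2}$ whose linearization $|p|+1-\frac32Q^{1/2}$ has exactly one negative eigenvalue. They also show that such a solution is unique up to translation.

The function $Q=16(1+r^2)^{-2}$ solves this equation, as one sees by differentiating the Poisson kernel. It is the three-dimensional analogue of the Benjamin--Ono soliton. Its linearization is $|p|+1-6/(1+r^2)$, which has negative expectation in $Q$. By the Birman--Schwinger principle, this operator has as many negative eigenvalues as
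\[
1+r^2-\frac6{1+|p|}=-\Delta_p+1-\frac6{1+|p|}.
\]
The latter is a radial Schr\"odinger operator in momentum space. With $s=1+|p|$, its reduced radial equation at zero energy has the decaying solutions
\[
s(2s^2-6s+3)\,\rme^{-s}\quad(\ell=0),\qquad s(s-1)^2\,\rme^{-s}\quad(\ell=1).
\]
The first has exactly one zero in $s>1$ and the second has none. By Sturm's theorem there is one negative eigenvalue for $\ell=0$ and none for $\ell\ge1$. Hence $Q$, and with it $u_0$, optimizes (\ref{GN}).

We have $\int u_0^{5/2}=\frac58(8/\pi^2)^{1/4}$ and $T_0[u_0]=3/2$. For normalized $u$, H\"older's inequality therefore gives
\[
\|u\|_{12/5}^4\le\Big(\int|u|^{5/2}\Big)^{4/3}\le\Big(\frac58\Big)^{4/3}\Big(\frac8{\pi^2}\Big)^{1/3}\,\frac23\,T_0[u].
\]
Together with (\ref{HLS}) this proves the first bound in (\ref{numbers}). A sufficient condition for stability is thus
\begin{equation}
(N+18)\,Gm^2\le2.624.
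\end{equation}
It admits larger couplings than the condition of Ref.~\cite{HL} for every $N\ge23$. For large $N$ the gain is $85\%$, and by (\ref{omegaup}) less than a further $3\%$ is possible.

\subsection{The critical mass}

Given $0<g\le\omega$, choose $N=\lfloor g/\kappa\rfloor-42$. If $N\ge2$, then (\ref{main}) gives
\[
M_{\rm c}\ge N{\cal E}(g)\ge\frac{g\,{\cal E}(g)}\kappa-43m.
\]
If $N\le1$, the right-hand side is less than $m=E(1)\le M_{\rm c}$. Taking the supremum over $g$ and recalling (\ref{Mup}), we find
\begin{equation}
\frac\mu{Gm}-43m\le M_{\rm c}\le\frac\mu{Gm}+m.
\label{Mc}
\end{equation}

It remains to bound $\mu$ from below. We use the Hausdorff--Young and H\"older inequalities, a standard route to constants in Sobolev-type inequalities \cite{MP}. By scaling we may set $m=1$. Beckner's sharp Hausdorff--Young inequality \cite{Beckner} states that
\[
\|u\|_{12/5}^4\le12\cdot5^{5/2}\,7^{-7/2}\,\|\hat u\|_{12/7}^4,
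\]
with measure $\rmd p/(2\pi)^3$ on the right. Let $\|u\|_2=1$, $e=\langle u,\varepsilon u\rangle\ge1$ and $z<1$. H\"older's inequality gives $\|\hat u\|_{12/7}^2\le(e-z)\|(\varepsilon-z)^{-1}\|_6$. Combining these estimates with (\ref{HLS}), we get
\begin{equation}
D[|u|^2]\le A\,J_6(z)^{1/3}(e-z)^2,\qquad A=\frac{32\cdot5^{5/2}}{\pi\,7^{7/2}},
\label{HY}
\end{equation}
where $J_k(z)=\int_0^\infty s^2(\sqrt{s^2+1}-z)^{-k}\rmd s$.

By the Borell--Brascamp--Lieb theorem \cite{Borell,BL}, if $F(p,z)$ is positive and jointly convex, with $p\in\mathbb{R}^3$, then $(\int F^{-6}\rmd p)^{-1/3}$ is convex in $z$. Hence $J_6^{-1/3}$ lies above its tangent at $z=0$. Since $J_6'=6J_7$, $J_6(0)=\pi/16$ and $J_7(0)=2/15$, this means
\[
J_6(z)^{-1/3}\ge\Big(\frac{16}\pi\Big)^{1/3}\Big(1-\frac z{z_0}\Big),\qquad z_0=\frac{15\pi}{64}<1.
\]
Choose $z=2z_0-e<z_0$ in (\ref{HY}). With $B=A(\pi/16)^{1/3}$ we obtain
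\[
D[|u|^2]\le4Bz_0(e-z_0).
\]
This says that ${\cal E}(g_0)\ge z_0$ at $g_0=1/(2Bz_0)$. Therefore $\mu\ge g_0z_0=1/(2B)$, which is the second bound in (\ref{numbers}). Taking the numerical upper bound on $\mu$ from Ref.~\cite{HL}, we arrive at
\begin{equation}
1.371-43\,Gm^2<GmM_{\rm c}<1.438+Gm^2.
\end{equation}
The lower bound exceeds $1.08866$ whenever $Gm^2\le0.006$. For $Gm^2\le10^{-5}$, and so for any known particle, the ratio of upper to lower bound falls from $1.32$ to below $1.05$.

To summarize, Hartree theory gives the stability limit (\ref{Nc}) and the critical mass (\ref{Mc}) of a semirelativistic boson star up to a fixed, explicit number of particles. Any better evaluation of the one-body constants $\omega$ and $\mu$ now carries over directly to finite $N$. The shifts $18$ and $42$ are not claimed to be optimal, and for few-body systems the earlier bounds can be stronger. We have not determined whether $\omega/\kappa_N-N$, which (\ref{crit}) confines to $(-1,18]$, has a limit.

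\end{document}
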